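\documentclass[oneside]{amsart}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage[english]{babel}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\cvl}{\mathop{\Longrightarrow}_{n\rightarrow\infty}^{\mathcal{L}}}
\def\eps{\varepsilon}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{rem}[theo]{Remark}

\title[Convergence of excited random walks: a short proof]
{A short proof that excited random walks converge to excited Brownian motions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Raimond and Schapira proved that excited (or cookie) random walks with suitably small cookies converge in law, after renormalization, to an excited Brownian motion. We give a short proof which uses only textbook stochastic calculus. Once the simple random walk is embedded in a Brownian motion, It\^o's formula shows that the likelihood ratio of the excited walk is exactly a Girsanov density, and the law of large numbers shows that the corresponding drift converges. The same argument gives the convergence of the local time processes and covers the non homogeneous setting. The Lipschitz assumption on the drift can be replaced by continuity almost everywhere.
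\end{abstract}

\maketitle

\section{Introduction}
\subsection{General overview}
A self-interacting random walk chooses each step by looking at its own past, so the usual results on the approximation of diffusions by Markov chains do not apply to it directly. In dimension one the standard remedy, developed by T\'oth \cite{T}, is to study the local time as a process indexed by space, which is often Markovian, and to recover the walk from it afterwards. A recent and general form of this Ray--Knight method can be found in \cite{KMMP}.

For excited random walks, which go back to Benjamini and Wilson \cite{BW} and Zerner \cite{Z}, the bias depends only on the number of visits to the current site. Their counterpart in continuous time is due to Norris, Rogers and Williams \cite{NRW}, and was named excited Brownian motion in \cite{RS1}. When the biases are kept fixed, recurrent excited walks have other scaling limits, such as perturbed Brownian motions \cite{D,DK}. Raimond and Schapira \cite{RS} showed that the excited Brownian motion does appear when the biases are rescaled along with time and space.

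We know of two proofs of this theorem. The original one follows the Ray--Knight method. It goes through estimates on the transition kernel of a Markov chain, a diffusion approximation, a tightness argument and the inversion of a Laplace transform. A much shorter one was found by Pilipenko \cite{P}, who studied the density of the excited walk with respect to the simple random walk. He takes as an input Borodin's invariance principle for local times \cite{Bo}, expands the logarithm of the density, and proves by a further discretization and a double limit that the resulting sums converge to a stochastic integral. (His result also allows cookies which depend on time and on an ergodic sequence; we do not consider these.)

\vspace{0.2cm}
The purpose of this paper is to give a simpler and self-contained proof. We keep Pilipenko's idea of comparing densities, but we evaluate the discrete density along the walk embedded in a Brownian motion. It is then \emph{equal} to a Girsanov density of this Brownian motion, see \eqref{exact} below. There is nothing to expand and no sum to approximate by an integral: it only remains to see that one bounded drift converges pointwise to another. No invariance principle is quoted, since the convergence of the local times of the embedded walk is a law of large numbers, which we prove.

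This last fact, and its proof by summing over the visits to a site, are classical; see Knight \cite{K} and R\'ev\'esz \cite{Re}. Embedded walks, discrete densities and Scheff\'e's lemma were also combined by van der Hoek and Szabados \cite{HS} to approximate Markovian diffusions. The identity \eqref{exact} is an elementary instance of Doob's transform, but we have not seen it used for this problem.

\vspace{0.2cm}
We now define the two models. Let $\eps=(\eps_i,i\ge1)$ be a sequence of cookies in $(-1,1)$. The excited random walk $X_\eps$ starts from $0$ and, on its $i$-th visit to a site, jumps by $\pm1$ with conditional probability $(1\pm\eps_i)/2$ given the past. For $\varphi:[0,\infty)\to\R$ bounded and measurable, the excited Brownian motion is the weak solution, unique in law, of
$$dY_t=dB_t+\varphi(L_t^{Y_t})\,dt,\qquad Y_0=0.$$
Here $B$ is a Brownian motion and $L_t^x$ is the local time of $Y$, that is, the jointly continuous density of its occupation measure.

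\subsection{Description of the results}
Define $\eps_n=(\eps_i(n),i\ge1)$ by
$$\eps_i(n):=\frac1{2n}\,\varphi\left(\frac i{2n}\right).$$
We always take $n$ large enough for these numbers to lie in $(-1,1)$. Spaces of c\`adl\`ag functions are denoted by $\D$ and carry the Skorokhod topology, and $[\,\cdot\,]$ is the integer part. The main result is the following.

\begin{theo}\label{main}
Let $\varphi$ be bounded and continuous. Then, in $\D([0,\infty))$,
$$\left(\frac{X_{\eps_n}([4n^2t])}{2n},\ t\ge0\right)\quad\cvl\quad(Y_t,\ t\ge0).$$
\end{theo}

We turn to local times. For a nearest neighbour path $(s_k,k\ge0)$ on $\Z$, let
$$N_k(x):=\#\{j<k:\ s_j=x\},\qquad D_k(x):=\#\{j<k:\ s_j=x,\ s_{j+1}=x-1\}.$$
Given $a\in\R$ and $v\ge0$, let $\kappa:=\inf\{k:\ D_{k+1}([2na])>[nv]\}$ be the time at which the path starts its $([nv]+1)$-th jump to the left from $[2na]$. Set
$$\tau^{(n)}_a(v):=\frac{\kappa}{4n^2},\qquad\Lambda^{(n)}_{a,v}(x):=\frac1n\,D_\kappa([2nx]),$$
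with $\Lambda^{(n)}_{a,v}:=0$ if $\kappa=\infty$. In the next statement the path is $X_{\eps_n}$. The corresponding objects for $Y$ are
$$\tau_a(v):=\inf\{t:\ L_t^a>v\},\qquad\Lambda_{a,v}(x):=L^x_{\tau_a(v)}.$$

\begin{theo}\label{local}
Let $\varphi$ be bounded and continuous. Let $I$ be finite, and let $a_i\in\R$ and $v_i\ge0$, $i\in I$, be such that the $\tau_{a_i}(v_i)$ are a.s.\ finite (as they are when $Y$ is recurrent). Then, in $[0,\infty]^I\times\D(\R,\R^I)$,
$$\left(\tau^{(n)}_{a_i}(v_i),\Lambda^{(n)}_{a_i,v_i}\right)_{i\in I}\quad\cvl\quad\big(\tau_{a_i}(v_i),\Lambda_{a_i,v_i}\big)_{i\in I}.$$
\end{theo}

Finally, let $\lambda_i>0$, $i\in I$. Let $\theta^{(i)}_n$ be geometric with parameter $1-e^{-\lambda_i/(4n^2)}$ and $\gamma^{(i)}$ be exponential with parameter $\lambda_i$, all these variables being independent of each other and of the processes.

\begin{cor}\label{geom}
If $\varphi$ is bounded and continuous, then
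$$\left(\frac{X_{\eps_n}(\theta_n^{(i)})}{2n}\right)_{i\in I}\quad\cvl\quad\left(Y_{\gamma^{(i)}}\right)_{i\in I}.$$
\end{cor}

For Lipschitz $\varphi$, Theorem \ref{main} is Theorem 1.4 of \cite{RS} (we follow the numbering of the arXiv version). Theorem \ref{local} and Corollary \ref{geom} contain Theorem 1.1 and Corollaries 1.2 and 1.3 there, and do not require the walks to be recurrent. No result of \cite{RS} or \cite{P} is used below.

\vspace{0.2cm}
Section \ref{secmain} contains the whole proof of Theorem \ref{main}. Section \ref{secnonh} treats cookies which also depend on the site, and discontinuous $\varphi$. Theorem \ref{local} and Corollary \ref{geom} are deduced in Sections \ref{seclocal} and \ref{secgeom}.

\section{Proof of Theorem \ref{main}}\label{secmain}
Fix $T>0$ and write
$$\delta:=\frac1{2n},\qquad m:=[T/\delta^2].$$
Let $W$ be a standard Brownian motion, the same for all $n$, and let $\ell_t^x$ be its local time. Recall that $\ell$ is jointly continuous and that $t\mapsto\ell_t^x$ increases only when $W_t=x$ (see \cite[Chapter VI]{RY}). In particular $\ell$ is bounded and uniformly continuous on $[0,t]\times\R$ for each $t$.

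\subsection{Two changes of measure}\label{subchange}
Set $b(t):=\varphi(\ell_t^{W_t})1_{\{t\le T\}}$ and
$$Z:=\exp\left(\int_0^\infty b\,dW-\frac12\int_0^\infty b^2\,dt\right).$$
The local time is a functional of the past of the path, so the drift of $Y$ is a bounded non anticipating functional. For such a drift, Girsanov's theorem \cite[Chapters VIII and IX]{RY} gives weak existence, uniqueness in law, and the formulas
\begin{equation}\label{girsanov}
\E[Z]=1,\qquad\E[G(Y)]=\E[G(W)Z],
\end{equation}
for every bounded measurable function $G$ of the path on $[0,T]$.

For the discrete model, let $\sigma_0:=0$ and
$$\sigma_{k+1}:=\inf\{t>\sigma_k:\ |W_t-W_{\sigma_k}|=\delta\},\qquad S_k:=W_{\sigma_k}/\delta,\qquad\xi_k:=S_{k+1}-S_k.$$
Then $S$ is a simple random walk. Its dependence on $n$ is left implicit, and in this section $N$ and $D$ refer to $S$. Let
$$e_k:=\delta\,\varphi\big(\delta(N_k(S_k)+1)\big)$$
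be the cookie which an excited walk following the path $S$ would use at time $k$, and set
$$Z_n:=\prod_{k<m}(1+e_k\xi_k).$$
A given path of $m$ steps has probability $\prod_{k<m}(1+e_k\xi_k)/2$ for $X_{\eps_n}$, and $2^{-m}$ for $S$. Hence
\begin{equation}\label{discrete}
\E[Z_n]=1,\qquad\E[G(X_{\eps_n})]=\E[G(S)Z_n],
\end{equation}
for every function $G$ of the first $m$ steps. The theorem follows from two propositions, proved in Subsections \ref{sublln} and \ref{subdensity}.

\begin{prop}\label{lln}
Almost surely, as $n\to\infty$, the three quantities
$$\sigma_k-\delta^2k,\qquad\delta N_k(x)-\ell^{\delta x}_{\sigma_k},\qquad2\delta D_k(x)-\ell^{\delta x}_{\sigma_k}$$
tend to $0$, uniformly in $k\le m$ and $x\in\Z$.
\end{prop}

\begin{prop}\label{density}
We have $\E|Z_n-Z|\to0$ as $n\to\infty$.
\end{prop}

Indeed, let $G_n$ be uniformly bounded functions of the first $m$ steps of a walk, and let $G$ be a bounded measurable function of a path on $[0,T]$. By \eqref{girsanov}, \eqref{discrete}, Proposition \ref{density} and dominated convergence,
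\begin{equation}\label{transfer}
G_n(S)\to G(W)\ \text{ a.s.}\qquad\text{implies}\qquad\E[G_n(X_{\eps_n})]\to\E[G(Y)].
\end{equation}
Now $\delta S_{[t/\delta^2]}=W_{\sigma_{[t/\delta^2]}}$ converges a.s.\ to $W_t$, uniformly on $[0,T]$, by Proposition \ref{lln}. So \eqref{transfer} applies to any bounded continuous $G$ on $\D([0,T])$, with $G_n(s):=G(\delta s_{[\,\cdot\,/\delta^2]})$. This gives the convergence in law on $[0,T]$, and since $T$ is arbitrary, Theorem \ref{main} follows. \hfill$\square$

\subsection{Proof of Proposition \ref{lln}}\label{sublln}
Fix $\eta\in(0,1/2)$. Let $\zeta_1,\zeta_2,\dots$ be i.i.d.\ and centered, with an exponential moment. The two functions $c\mapsto\E[e^{c(\pm\zeta_1-\eta)}]$ have value $1$ and derivative $-\eta$ at $0$, so for some $c>0$ both are at most $q<1$. Markov's inequality and a sum over $i$ give
\begin{equation}\label{chernoff}
\pp\big[\,|\zeta_1+\dots+\zeta_i|>\eta(i+\delta^{-1})\text{ for some }i\ge0\,\big]\le\frac{2e^{-c\eta/\delta}}{1-q}.
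\end{equation}

Let $\sigma$ be the exit time of $W$ from $(-1,1)$. It is classical that $\sigma$ has mean $1$ and an exponential tail, and that $\ell^0_\sigma$ is exponential with mean $1$ (the means come from the martingales $W_t^2-t$ and $|W_t|-\ell_t^0$). So \eqref{chernoff} applies to the laws of $\sigma-1$, $\ell_\sigma^0-1$ and $W_\sigma$.

By the strong Markov property and scaling, $\delta^{-2}\sigma_k-k$ is the sum of the first $k$ terms of an i.i.d.\ sequence distributed as $\sigma-1$. Next fix $x\in\Z$. The local time $\ell^{\delta x}$ is constant on $[\sigma_j,\sigma_{j+1}]$ unless $S_j=x$. Applying the strong Markov property at the successive times $\sigma_j$ with $S_j=x$, we see that
$$\delta^{-1}\ell^{\delta x}_{\sigma_k}-N_k(x)\qquad\text{and}\qquad N_k(x)-2D_k(x)$$
are the sums of the first $N_k(x)$ terms of two i.i.d.\ sequences, which do not depend on $k$ and are distributed as $\ell^0_\sigma-1$ and $W_\sigma$ respectively.

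For $k\le m$ these sums are empty unless $|x|\le m$, so only $O(n^2)$ sequences are involved. By \eqref{chernoff}, a union bound and the Borel--Cantelli lemma, almost surely for $n$ large, we have for all $k\le m$ and all $x$,
\begin{align*}
|\sigma_k-\delta^2k|&\le\eta(T+1),\\
|\ell^{\delta x}_{\sigma_k}-\delta N_k(x)|&\le\eta(\delta N_k(x)+1),\\
|\delta N_k(x)-2\delta D_k(x)|&\le\eta(\delta N_k(x)+1).
\end{align*}
The first line gives $\sigma_m\le2T+1$, and the second then gives $\delta N_k(x)\le1+2\sup_y\ell^y_{2T+1}$. All the right hand sides are therefore at most $\eta$ times a finite random constant which depends on neither $n$ nor $\eta$. It remains to let $\eta\to0$ along a sequence. \hfill$\square$

\subsection{Proof of Proposition \ref{density}}\label{subdensity}
For $k<m$ and $\sigma_k<t\le\sigma_{k+1}$, set
$$H_t:=1+e_k\,\frac{W_t-W_{\sigma_k}}{\delta},\qquad b_n(t):=\frac{e_k}{\delta H_t},$$
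and let $b_n:=0$ outside $(0,\sigma_m]$. As $e_k$ is known at time $\sigma_k$, the process $b_n$ is predictable. On $(\sigma_k,\sigma_{k+1}]$ the process $H$ goes from $1$ to $1+e_k\xi_k$, satisfies $|H-1|\le|e_k|<1$, and solves $dH=Hb_n\,dW$. It\^o's formula for $\log H$ thus reads
$$\log(1+e_k\xi_k)=\int_{\sigma_k}^{\sigma_{k+1}}b_n\,dW-\frac12\int_{\sigma_k}^{\sigma_{k+1}}b_n^2\,dt.$$
Summing over $k<m$, we obtain the exact formula
\begin{equation}\label{exact}
Z_n=\exp\left(\int_0^\infty b_n\,dW-\frac12\int_0^\infty b_n^2\,dt\right).
\end{equation}

We now compare $b_n$ with $b$, for a fixed path satisfying Proposition \ref{lln}. Since $|e_k|\le\delta\sup|\varphi|$, the process $H$ tends to $1$ uniformly, and the $b_n$ are uniformly bounded for $n$ large. Moreover $\sigma_m\to T$ and $\max_{k<m}(\sigma_{k+1}-\sigma_k)\to0$. Given $0<t<T$ and $n$ large, let $k<m$ be such that $\sigma_k<t\le\sigma_{k+1}$. Then $\sigma_k\to t$, and
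\begin{equation}\label{point}
\delta(N_k(S_k)+1)=\ell_{\sigma_k}^{W_{\sigma_k}}+o(1)\to\ell_t^{W_t}.
\end{equation}
As $\varphi$ is continuous, $b_n(t)\to b(t)$. By bounded convergence,
\begin{equation}\label{L2}
\int_0^\infty(b_n-b)^2\,dt\to0\qquad\text{a.s.}
\end{equation}

It follows that $\int b_n^2\,dt\to\int b^2\,dt$ a.s., and that $\int b_n\,dW\to\int b\,dW$ in probability. For the latter, recall that stopping and It\^o's isometry give, for predictable $K$ and $\alpha,r>0$,
$$\pp\left[\Big|\int K\,dW\Big|>\alpha\right]\le\pp\left[\int K^2\,dt>r\right]+\frac r{\alpha^2}.$$
So \eqref{exact} shows that $Z_n\to Z$ in probability. Finally $\E[Z_n]=\E[Z]$ and $Z_n\ge0$, whence $\E|Z_n-Z|=2\E[(Z-Z_n)^+]\to0$ by dominated convergence. \hfill$\square$

\begin{rem}
\emph{Formula \eqref{exact} has a simple meaning. Under $Z_n\cdot\pp$, the process $W$ is a Brownian motion with drift $b_n$, obtained on each interval $[\sigma_k,\sigma_{k+1}]$ by a Doob transform with an affine function. Its first $m$ moves on $\delta\Z$ are exactly those of the excited walk. Proposition \ref{density} says that its law on $[0,T]$ converges to that of $Y$ in total variation.}
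\end{rem}

\section{Extension to the non homogeneous setting}\label{secnonh}
We now let the walk $X_{\eps_n}$ use a cookie $\eps_{i,x}(n)\in(-1,1)$ on its $i$-th visit to the site $x$, and we let $Y$ solve
$$dY_t=dB_t+\varphi(Y_t,L_t^{Y_t})\,dt,\qquad Y_0=0.$$

\begin{theo}\label{nonh}
Let $\varphi:\R\times[0,\infty)\to\R$ be bounded, Borel, and continuous at Lebesgue almost every point. Assume that for every $R>0$,
\begin{equation}\label{hyp}
\sup_{|x|\le Rn}\ \sup_{i\ge1}\ \left|2n\,\eps_{i,x}(n)-\varphi\left(\frac x{2n},\frac i{2n}\right)\right|\to0\qquad\text{as }n\to\infty.
\end{equation}
Then Theorems \ref{main} and \ref{local} and Corollary \ref{geom} hold in this setting.
\end{theo}

\begin{proof}
In Section \ref{secmain}, take $e_k:=\eps_{N_k(S_k)+1,S_k}(n)$ and $b(t):=\varphi(W_t,\ell_t^{W_t})1_{\{t\le T\}}$. Only \eqref{L2} needs a new justification. For a fixed path satisfying Proposition \ref{lln}, the points $\delta S_k=W_{\sigma_k}$, $k\le m$, stay in a bounded set as $n\to\infty$. So \eqref{hyp} gives
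$$e_k/\delta=\varphi\big(W_{\sigma_k},\delta(N_k(S_k)+1)\big)+o(1),$$
uniformly in $k<m$. Thus again $H\to1$ uniformly and the $b_n$ are uniformly bounded for $n$ large. By \eqref{point}, $b_n(t)\to b(t)$ for each $t\in(0,T)$ such that $\varphi$ is continuous at $(W_t,\ell_t^{W_t})$.

For fixed $t>0$, considering $(W_t-W_{t-s},s\le t)$ shows that $(W_t,\ell_t^{W_t})$ has the law of $(W_t,\ell_t^0)$. This law has a density, since by L\'evy's theorem $(|W_t|,\ell_t^0)$ is distributed as $(\sup_{s\le t}W_s-W_t,\sup_{s\le t}W_s)$. By Fubini's theorem, almost surely $b_n(t)\to b(t)$ for almost every $t$, and \eqref{L2} follows.

This proves \eqref{transfer} and Theorem \ref{main}. Sections \ref{seclocal} and \ref{secgeom} use the cookies only through these two statements, so they apply without change.
\end{proof}

Theorem \ref{nonh} contains the non homogeneous results of \cite{RS} (Theorems 3.1, 4.1 and 7.1). There $\varphi(y,u)$ is bounded, c\`adl\`ag in $y$, and Lipschitz in $u$ uniformly in $y$. The cookies are $\varphi_n(x,i/2n)/(2n)$, where the functions $y\mapsto\sup_u|\varphi_n([2ny],u)-\varphi(y,u)|$ tend to $0$ in the Skorokhod topology. Such a convergence is locally uniform, and taking $y=x/2n$ gives \eqref{hyp}. Moreover the functions $\varphi(\cdot,u)$, with $u$ rational, are all continuous outside one countable set $J$. By the Lipschitz bound, $\varphi$ is then continuous at every $(y,u)$ with $y\notin J$.

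\section{Proof of Theorem \ref{local}}\label{seclocal}
We first prove an almost sure convergence when the paths are $S$ and $W$. In this case $\kappa$ and $\tau_a(v)$ are finite. By Proposition \ref{lln} and uniform continuity, almost surely, for every integer $T$,
\begin{equation}\label{unif}
\delta S_k-W_{\delta^2k}\to0\qquad\text{and}\qquad\frac1nD_k([2nx])-\ell^x_{\delta^2k}\to0,
\end{equation}
uniformly in $k\le T/\delta^2$ and $x\in\R$.

Fix $a$ and $v$. If $t>\tau_a(v)$, then $\ell_t^a>v$, so \eqref{unif} gives $\delta^2\kappa\le t$ for $n$ large. Hence $\delta^2\kappa$ is bounded, and each of its limit points $s$ satisfies $s\le\tau_a(v)$. Since $S_\kappa=[2na]$ and $D_\kappa([2na])=[nv]$, we also get from \eqref{unif} that $W_s=a$ and $\ell_s^a=v$. Thus
$$s\ge\rho:=\inf\{t:\ W_t=a,\ \ell_t^a\ge v\}.$$
The local time of a Brownian motion at its starting point becomes positive immediately. By the strong Markov property at $\rho$, almost surely $\ell_t^a>v$ for all $t>\rho$, that is, $\tau_a(v)\le\rho$. Therefore $\tau_a^{(n)}(v)=\delta^2\kappa\to\tau_a(v)$ a.s. Using \eqref{unif} once more, $\Lambda^{(n)}_{a,v}\to\Lambda_{a,v}$ a.s., uniformly on $\R$.

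\vspace{0.2cm}
We now pass to the excited processes. Denote by $\Theta_n$ and $\Theta$ the two sides of the convergence to be proved, viewed as functions of the paths, and let
$$M_n:=\max_{i\in I}\tau^{(n)}_{a_i}(v_i),\qquad M:=\max_{i\in I}\tau_{a_i}(v_i),\qquad g_T(t):=1\wedge(T-1-t)^+.$$
Let $f$ be bounded and continuous. Then $f(\Theta_n)g_T(M_n)$ depends only on the first $m$ steps of the walk, and $f(\Theta)g_T(M)$ only on the path up to time $T$. We have just shown that the former, evaluated at $S$, converges a.s.\ to the latter, evaluated at $W$. So \eqref{transfer} gives, now for $X_{\eps_n}$ and $Y$,
$$\E[f(\Theta_n)g_T(M_n)]\to\E[f(\Theta)g_T(M)].$$
Using this for $f$ and for the constant function $1$, we get
$$\limsup_{n\to\infty}\big|\E[f(\Theta_n)]-\E[f(\Theta)]\big|\le2\sup|f|\ \E[1-g_T(M)].$$
The right hand side tends to $0$ as $T\to\infty$, because $M$ is a.s.\ finite. \hfill$\square$

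\section{Proof of Corollary \ref{geom}}\label{secgeom}
The vector $(\theta_n^{(i)}/(4n^2))_{i\in I}$ converges in law to $(\gamma^{(i)})_{i\in I}$. By independence, this convergence holds jointly with that of Theorem \ref{main}. The map $(w,t)\mapsto w(t)$ on $\D([0,\infty))\times[0,\infty)$ is continuous at every $(w,t)$ with $w$ continuous, so the continuous mapping theorem gives the result. \hfill$\square$

\end{document}
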